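\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\begin{document}
\title[]{Class numbers of cyclotomic extensions determine the Dedekind zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $K$ be a function field in one variable with constant field $\F_q$, and let $p\nmid q$ be a prime. Write $X_L(p)$ for the Galois group of the maximal unramified abelian $p$-extension of a field $L$. By Weil's theorem the numerator of $\zeta_K(s)$ is $\prod_i(1-\alpha_iq^{-s})$, where the $\alpha_i$ are the eigenvalues of Frobenius on $X_{\overline{\F}_qK}(p)\otimes\Q_p$. Only the characteristic polynomial of this module matters. Knowing it is equivalent to knowing the class numbers $\prod_i(1-\alpha_i^n)$ of the constant field extensions of $K$ (see \cite{Ke}).

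For a number field $k$, always of finite degree, put $\tilde k:=k(\mu_\infty)$. Ozaki \cite[Theorem 1]{O} proved the following analogue. Suppose that $k_1\cap\tilde\Q=k_2\cap\tilde\Q=:F$, and that the Galois closure $N$ of $k_1k_2/\Q$ satisfies $N\cap\Q(\mu_p)=\Q$. Then an isomorphism $X_{\tilde k_1}(p)\simeq X_{\tilde k_2}(p)$ of $\Z_p[[\Gal(\tilde\Q/F)]]$-modules forces $\zeta_{k_1}=\zeta_{k_2}$. He obtained the converse when $N\cap\tilde\Q=\Q$ and $p\nmid[N:\Q]$.

We show that these infinitely generated modules can be replaced by the $p$-parts of class numbers in layers of bounded degree. The resulting criterion is necessary and sufficient, for all fields and all $p$. Let $h(L)$ denote the class number of $L$, and $A(L)$ the $p$-part of its class group. Call an odd prime $r\ne p$ \emph{admissible} if $p$ has odd order modulo $r$. Every prime $r\equiv-1\pmod{4p}$ is admissible.

\begin{thm}\label{T1}
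Let $p$ be any prime and $r$ an admissible prime. For arbitrary number fields $k_1$ and $k_2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.
\item[(b)] $\ord_p\bigl(h(k_1E)/h(k_2E)\bigr)=O([E:\Q])$ as $E$ runs over the finite abelian extensions of $\Q$.
\item[(c)] $\ord_p\bigl(h(k_1E)/h(k_2E)\bigr)$ is bounded as $E$ runs over the cyclic extensions of $\Q$ of degree $p$ or $pr$.
\end{enumerate}
\end{thm}

Ozaki remarks that his theorems give no explicit relation between $X_{\tilde k}(p)$ and $\zeta_k$. Our second theorem gives one. Regard $\Gamma:=\Gal(\tilde k/k)$ as a subgroup of $\prod_l\Z_l^\times$, and put $I_l:=\Gamma\cap\Z_l^\times$. Let $\theta$ be a primitive Dirichlet character of order $pr$, with values in $\cO:=\Z[\mu_{pr}]\otimes\Z_p$. For a compact $\Z_p[[\Gamma]]$-module $X$, let $X\langle\theta\rangle$ be the quotient of $X\hat\otimes_{\Z_p[[\Gamma]],\theta}\cO$ by the closed submodule generated by the images of the torsion subgroups of the coinvariants $X_{I_l}$, for all primes $l$ with $\theta(l)^p=1$.

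For a closed subgroup $D$ of $G_\Q:=\Gal(\Qb/\Q)$, let $g_k(D)$ be the number of $D$-orbits on $\Hom(k,\Qb)$. If $D$ is the absolute Galois group of the unramified extension of $\Q_q$ of degree $f$, then $g_k(D)=\sum_{\mathfrak q|q}\gcd(f,f_{\mathfrak q})$, where $f_{\mathfrak q}$ is the residue degree. These numbers give every Euler factor of $\zeta_k$ by M\"obius inversion.

\begin{thm}\label{T2}
Given $p$ and $D$, there are positive integers $a_j$, admissible primes $r_j$ and Dirichlet characters $\theta_j$ of order $pr_j$ such that, for every number field $k$,
\[
g_k(D)=\lim_{j\to\infty}\frac1{a_j}\ord_p\#X_{\tilde k}(p)\langle\theta_j\rangle
=\lim_{j\to\infty}\frac1{a_j}\ord_p\frac{h(kE_j)}{h(kE_j')}.
\]
Here $E_j$ is the field cut out by $\theta_j$, and $E_j'$ is its subfield of degree $p$.
\end{thm}

If we keep the class groups instead of their orders, still forgetting the Galois action, we recover the whole module.

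\begin{thm}\label{T3}
Let $p,r,k_1,k_2$ be as in Theorem \ref{T1}. Let $N/\Q$ be a finite Galois extension containing $k_1k_2$, with group $G$, and put $H_i:=\Gal(N/k_i)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A(k_1E)\simeq A(k_2E)$ as groups for all cyclic $E/\Q$ of degree $p$ or $pr$.
\item[(b)] $A(k_1E)\simeq A(k_2E)$ as groups for all finite abelian $E/\Q$.
\item[(c)] $k_1\cap\tilde\Q=k_2\cap\tilde\Q=:F$, and $X_{\tilde k_1}(p)\simeq X_{\tilde k_2}(p)$ as $\Z_p[[\Gal(\tilde\Q/F)]]$-modules.
\item[(d)] $\Z_p[G/H_1]\simeq\Z_p[G/H_2]$ as $\Z_p[G]$-modules.
\end{enumerate}
\end{thm}

Thus Ozaki's hypothesis implies condition (c) of Theorem \ref{T1}, and the example at the end of the paper shows that it is strictly stronger. We do not know whether the fields of degree $p$ alone suffice in Theorem \ref{T1}.

The passage from permutation modules to class groups is classical \cite{B,P2,Pr}, and our contribution is the opposite direction. Some error term is needed in Theorem \ref{T1}(b), since $\zeta_k$ does not determine $h(k)$ \cite{dSP}. Komatsu \cite{Ko} studied the analogy with function fields in cyclotomic $\Z_p$-extensions. Adachi--Komatsu \cite{AK} and Oh \cite{Oh} recovered the zeta function of a totally real field from classical Iwasawa modules at almost all primes. Condition (c) of Theorem \ref{T1} resembles the near-companion condition of Mazur and Rubin \cite{MR2} for elliptic curves.

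The main work is to construct one character of order $p$ for which the twisted class groups of all subfields of $N$ are prescribed to any given depth. We first prescribe a Selmer group modulo $p$, over a ring which parametrizes a cube of twists. A combinatorial lemma then finds a vertex of the cube with the required behaviour modulo $p^n$. The idea of reaching higher Selmer groups through cubes of twists is due to Smith \cite{S}, although we use none of his results.

\section{Proof of Theorem 1}
Fix a finite Galois extension $N/\Q$ with group $G$, and a cyclic extension $C/\Q$ of degree $r$ with $C\not\subseteq N(\mu_p)$. Let $S_0$ consist of $p$, $\infty$ and the primes ramified in $NC$.

Let $\zeta,\xi\in\mu_{pr}\subset\cO$ have orders $p$ and $r$, and put $\pi:=\zeta-1$. Then $\cO$ is a product of discrete valuation rings with uniformizer $\pi$, and $\xi-1$ is a unit. Since $r$ is admissible, complex conjugation fixes none of the factors. So we may write $\cO=\cO_+\times\cO_-$, with the two parts interchanged by conjugation. Let $\psi:G_\Q\to\langle\xi\rangle$ cut out $C$.

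Let $\mathcal K$ be the composite of $C$ and the maximal $p$-extension of $N(\mu_p)$. Choose $z\in G_\Q$ acting trivially on the latter field, with $\psi(z)=\xi$. Its image in $\Gal(\mathcal K/\Q)$ is central.

Fix $n\ge1$. We consider pairs $(\Lambda,\rho)$, where $\Lambda$ is a finite $\cO_+/p^n$-algebra, possibly non-commutative, and $\rho:\Gal(\mathcal K/\Q)\to\Lambda^\times$ is a continuous homomorphism with $\rho(z)=\xi$. A \emph{module} is a finite left $\Lambda$-module $M$, with Galois action through $\rho$, and \emph{natural} means functorial in $M$. Put $M^*:=\Hom(M,\mu_{p^n})$. As $z-1$ is invertible on $M$ and $M^*$, we have
\begin{equation}\label{sah}
H^i(\Gal(K/\Q),M)=H^i(\Gal(K/\Q),M^*)=0\qquad(i\ge0)
\end{equation}
for every Galois extension $K/\Q$ in $\mathcal K$ which trivializes $M$ and $M^*$. In particular $H^1(\Q,-)$ is left exact on modules and on their duals.

Let $G_v$ be a decomposition group at $v$. For a prime $l\equiv1\pmod{p^{n+1}}$, choose a character $\chi_l:G_\Q\to\langle\zeta\rangle$ of conductor $l$; it is even. Let $\tau_l\in G_l$ generate the $p$-part of tame inertia, and let $\sigma_l\in G_l$ be a Frobenius element with $\chi_l(\sigma_l)=1$. We use three kinds of such primes.
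\begin{itemize}
\item We call $l$ \emph{split} if $\rho(G_l)=1$. Then $c\mapsto(c(\tau_l),c(\sigma_l))$ identifies $Z^1(G_l,M)=H^1(G_l,M)$ with $M^2$.
\item We call $l$ \emph{inert} if $\xi\in\rho(G_l)$. Then $M$ and $M^*$ have no $G_l$-invariants, so all their $G_l$-cohomology vanishes.
\item We call $l$ \emph{transverse} if $\rho=\chi_l$ on $G_l$ (compare \cite{MR1}). Then $c(\sigma_l)$ depends only on the class of $c$. The cocycles on $G_l$ with $c(\sigma_l)=0$ are the maps $g\mapsto\frac{\chi_l(g)-1}{\pi}a$ with $a\in M$. Their classes are those inflated from $\chi_l(G_l)$, and form a group of order $\#(M/\pi M)=\#H^0(G_l,M)$.
\end{itemize}
The last group and its analogue for $M^*$ annihilate each other, since the cup products are cyclic algebras $(\chi_l,\eta)$ with $\eta\in\mu_{p^n}\subset\Q_l^{\times p}$. By counting, they are exact annihilators. If $\pi\Lambda=0$, split and transverse primes are the same.

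Let $S\supseteq S_0$ be a finite set of places, $s:=\#S$, and let $\Sigma$ be a finite set of transverse primes outside $S$. We always assume that the primes outside $S\cup\Sigma$ at which $\rho$ ramifies are inert. Define $H_{S,\Sigma}(M)$ to be the group of $c\in H^1(\Q,M)$ which are unramified outside $S\cup\Sigma$ and satisfy $c(\sigma_l)=0$ for $l\in\Sigma$. Write $H_S:=H_{S,\emptyset}$, also for dual modules, and let $\loc_S$ be localization at $S$. Put
\[
Z_S(M):=\bigoplus_{v\in S}Z^1(G_v,M).
\]
Each global class contains a unique cocycle vanishing at $z$. This gives a natural lift $\iota_0:H_{S,\Sigma}(M)\to Z_S(M)$ of $\loc_S$.

As there are no global invariants, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} says that the order of a Selmer group with local conditions $L_v$, divided by the order of its dual Selmer group, is $\prod_v\#L_v/\#H^0(G_v,M)$. Hence
\begin{equation}\label{gw}
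\#H_{S,\Sigma}(M)\ \ge\ \prod_{v\in S}\frac{\#H^1(G_v,M)}{\#H^0(G_v,M)}=\frac{\#Z_S(M)}{(\#M)^s},
\end{equation}
with equality if the dual Selmer group vanishes.

The functors $H_{S,\Sigma}$ and $Z_S$ are additive, left exact and finite-valued. They are therefore represented by modules $\cA$ and $\cD$:
\[
H_{S,\Sigma}(M)=\Hom_\Lambda(\cA,M),\qquad Z_S(M)=\Hom_\Lambda(\cD,M).
\]
An element $\phi\in\cD^s$ is the same as a natural map $\phi:Z_S(M)\to M^s$. Call $\phi$ \emph{regular} if this map is always surjective, or equivalently if it has a natural section $\nu$. Regularity is preserved if $\phi$ is changed to some $\phi'$ congruent to it modulo a nilpotent ideal, since the matrix $\phi'\nu$ is then invertible. We say that $\phi$ \emph{presents} $H_{S,\Sigma}$ if there is a natural isomorphism $\iota:H_{S,\Sigma}(M)\to\ker\phi$ which lifts $\loc_S$.

Our basic pair is
\[
R:=(\cO_+/p^n)[\Gal(N(\mu_{p^n})/\Q)],\qquad\rho_0(g):=\psi(g)\,g|_{N(\mu_{p^n})}.
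\]

\begin{lem}\label{base}
For $(R,\rho_0)$ there is a set $S_1\supseteq S_0$, with $S_1\setminus S_0$ consisting of split primes and $\#S_1$ bounded independently of $n$, with the following property. If $S\supseteq S_1$ and $S\setminus S_1$ consists of split primes, then $H_S$ has a regular presentation.
\end{lem}
\begin{proof}
The simple modules do not depend on $n$. For each simple $M$ and each non-zero $c$ in $H_{S_0}(M)$ or $H_{S_0}(M^*)$, \eqref{sah} and the \v Cebotarev theorem give a split prime $w\notin S_0$ with $c(\sigma_w)\ne0$. Adjoin these primes to $S_0$ to get $S_1$. Then localization at $S\setminus S_0$ is injective on $H_S(M)$ and $H_S(M^*)$ for simple $M$. It is so for all $M$, because source and target are left exact.

Thus $\iota_0$ is injective, and $Q(M):=Z_S(M)/\iota_0H_S(M)$ has order $(\#M)^s$ by \eqref{gw}. If $M'\subseteq M$ and $\iota_0(c)\in Z_S(M')$, then $c$ dies in $H_S(M/M')$, so it comes from $H_S(M')$. Hence $Q$ preserves injections. Poitou--Tate duality gives a natural exact sequence
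\[
M^s\longrightarrow Q(M)\longrightarrow\Hom(H_S(M^*),\Q/\Z)\longrightarrow0,
\]
where the first map takes local coboundaries. Hence $Q$ preserves surjections. By counting, $Q$ is exact, so it is represented by a projective module. The orders of $Q(M)$ for simple $M$ show that this module is free of rank $s$. The map $Z_S(M)\to Q(M)\simeq M^s$ is the required presentation.
\end{proof}

\begin{lem}\label{lift}
Let $J$ be a nilpotent two-sided ideal of $\Lambda$. Suppose that $\phi\in\cD^s$ is regular and presents $H_{S,\Sigma}$ on $\Lambda/J$-modules. Then some $\phi'\in\phi+J\cD^s$ is a regular presentation of $H_{S,\Sigma}$ on all modules.
\end{lem}
\begin{proof}
On $\Lambda/J$-modules the given $\iota$ differs from $\iota_0$ by coboundaries. On the universal class in $H_{S,\Sigma}(\cA/J\cA)$, these are the coboundaries of certain elements of $\cA/J\cA$. Lifting the elements to $\cA$, we extend $\iota$ to a natural lift of $\loc_S$ on all modules.

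This extension corresponds to a map $f:\cD\to\cA$ which, modulo $J$, is surjective and kills the components $\phi_i$ of $\phi$. So $f$ is surjective and $f(\phi_i)\in f(J\cD)$. Choose $\phi'_i\in\phi_i+J\cD$ in $\ker f$. Then $\iota$ embeds $H_{S,\Sigma}(M)$ in $\ker\phi'$. Since $\phi'$ is regular, \eqref{gw} shows that this embedding is onto.
\end{proof}

In the next two lemmas we assume that $\pi\Lambda=0$ and that $\rho(G_\Q)$ spans $\Lambda$ over $\F_p$.

\begin{lem}\label{cheb}
Let $T\supseteq S_0$ be a finite set outside which $\rho$ is unramified, and let $K\subset\mathcal K$ be a number field. Let $\eta\in\bigoplus_{v\in T}H^1(G_v,\Lambda)$, and let $y:H_T(M)\to M$ be natural. Then there is a split prime $l\notin T$, completely decomposed in $K$, such that for suitable choices of $G_l$ and $\tau_l$:
\begin{enumerate}
\item $x(\sigma_l)=y(x)$ for all $M$ and all $x\in H_T(M)$;
\item some $c_l\in H_{T\cup\{l\}}(\Lambda)$ has $c_l(\tau_l)=1$ and $\loc_Tc_l=\eta$.
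\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $K/\Q$ is Galois, contains $\mu_{p^{n+1}}$ and trivializes $\rho$. Let $\cA$ represent $H_T$. The universal class restricts to an equivariant homomorphism $\alpha:G_K\to\cA$, whose image is a $\Lambda$-submodule. By \eqref{sah} the universal class dies in $H_T(\cA/\alpha(G_K))$. So $\alpha$ is surjective.

Identify $\mu_p$ with $\frac1p\Z/\Z$, and define
\[
\beta:G_K\to\mathcal B:=\Hom(H_T(\Lambda^*),\Q/\Z),\qquad\beta(g)(x):=x(g)(1).
\]
If all $\beta(g)$ kill $x$, then the Galois-stable subgroup $x(G_K)\subseteq\Lambda^*$ vanishes on $\rho(G_\Q)$, so $x=0$ by \eqref{sah}. Hence $\beta$ is surjective.

Write $\cO_+/\pi=\F_p[t]/(f(t))$, with $t$ corresponding to $\xi$. The choice of $\cO_+$ makes $f(t)$ and $f(t^{-1})$ coprime in $\F_p[t^{\pm1}]$. Conjugation by $z$ induces $\xi$ on $\cA$ and $\xi^{-1}$ on $\mathcal B$. So both $f(z)$ and $f(z^{-1})$ kill $G_K/(\ker\alpha)(\ker\beta)$, and $(\alpha,\beta)$ is surjective.

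By the \v Cebotarev theorem we can choose $l$ with $G_l\subseteq G_K$, $\alpha(\sigma_l)=y$, and $\beta(\sigma_l)(x)=-\sum_{v\in T}\mathrm{inv}_v(\eta_v\cup x)$ for all $x$. This gives (1). After replacing $\tau_l$ by a power prime to $p$, the local pairing of $c\in H^1(G_l,\Lambda)$ with an unramified class $x$ is $x(\sigma_l)(c(\tau_l))$. Thus $\eta$, together with a class at $l$ taking the value $1$ on $\tau_l$, is orthogonal to $H_T(\Lambda^*)$. Poitou--Tate duality gives (2).
\end{proof}

Lemma \ref{cheb} gives no control of $c_l(\sigma_l)$. We cancel this quantity by using primes in pairs; a related device appears in \cite{KLR}.

\begin{lem}\label{surg}
Suppose that $\rho$ is unramified outside $S\cup Y$, where $Y$ is a finite set of inert primes disjoint from $S$, and that $H_S$ has a regular presentation. Then any $\phi'\in\cD^s$ presents $H_{S,\Sigma}$ for some set $\Sigma$ of $2s$ split primes outside $S\cup Y$. We can arrange that each $l\in\Sigma$ is completely decomposed in $NC$, that $\chi_u(G_l)=1$ for $u\in Y$, and that $\chi_l(G_v)=1$ for all $v\ne l$ in $S\cup Y\cup\Sigma$.
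\end{lem}
\begin{proof}
The regular presentation provides $\nu_1,\dots,\nu_s\in Z_S(\Lambda)$ such that every element of $Z_S(M)$ is uniquely $\iota x+\sum_j\nu_ja_j$, with $x\in H_S(M)$ and $a_j\in M$. Write
\[
\phi'_i\Bigl(\iota x+\sum_j\nu_ja_j\Bigr)=y_i(x)+\sum_jb_{ij}a_j\qquad(b_{ij}\in\Lambda).
\]

We choose primes $l$ successively by Lemma \ref{cheb}, with $T$ the union of $S\cup Y$ and the primes $q$ already chosen. We take $K$ to contain $NC$, the $p$-th roots of the primes in $T$, and the fields of the $\chi_v$ for $v\in T\setminus S$. This ensures the last assertion of the lemma. We always take $\eta$ unramified outside $S$, so that $H_T(M)=H_S(M)\oplus\bigoplus_qc_qM$. At each step we can therefore prescribe $\loc_Sc_l$, the natural map $x\mapsto x(\sigma_l)$ on $H_S(M)$, and all the values $c_l(\sigma_q)$ and $c_q(\sigma_l)$. Put $d(l):=c_l(\sigma_l)$.

First choose primes $l_{j,\lambda}$ for $1\le j\le s$ and $\lambda\in\Lambda$, with $\loc_Sc_{l_{j,\lambda}}=[\nu_j]$ and all other prescribed data zero. Then choose $l'_1,\dots,l'_s$ with
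\[
x(\sigma_{l'_i})=y_i(x),\quad c_{l'_i}(\sigma_{l_{j,\lambda}})=\delta_{ij},\quad
c_{l_{j,\lambda}}(\sigma_{l'_i})=b_{ij}+\delta_{ij}\lambda\,d(l_{j,\lambda}),
\]
and all other prescribed data zero. Put $l_i:=l_{i,d(l'_i)}$ and $\Sigma:=\{l_i,l'_i:1\le i\le s\}$.

A class in $H_{S\cup\Sigma}(M)$ is uniquely $x+\sum_jc_{l_j}a_j+\sum_jc_{l'_j}a'_j$. Its values at $\sigma_{l_i}$ and $\sigma_{l'_i}$ are
\[
d(l_i)a_i+a'_i\qquad\text{and}\qquad y_i(x)+\sum_jb_{ij}a_j+d(l'_i)\bigl(d(l_i)a_i+a'_i\bigr).
\]
Sending the class to $\iota x+\sum_j\nu_ja_j$ therefore identifies $H_{S,\Sigma}(M)$ with $\ker\phi'$, and this map lifts $\loc_S$.
\end{proof}

For a finite set $Y$ put
\[
\cP_Y:=\cO_+[x_u:u\in Y]/(x_u^2-\pi x_u:u\in Y).
\]
The square-free monomials form a basis over $\cO_+$. For an $\cO_+$-module $\cM$, an element $\Phi\in\cM\otimes\cP_Y$ and $U\subseteq Y$, let $\Phi(U)\in\cM$ be the value of $\Phi$ at $x_u=\pi$ $(u\in U)$, $x_u=0$ $(u\notin U)$.

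\begin{lem}\label{cube}
For every finite $\cO_+$-module $\cM$ there are $Y$ and $\Phi_0\in\cM\otimes\cP_Y$, without constant term, such that every $\Phi\equiv\Phi_0\pmod\pi$ satisfies $\Phi(U)=0$ for some $U\subseteq Y$.
\end{lem}
\begin{proof}
Let $\mathcal N$ be a finite abelian $p$-group and $j\ge1$. For $\epsilon\in\{0,1\}^{m\times j}$ put $P(\epsilon):=\sum_{i=1}^m\epsilon_{i1}\cdots\epsilon_{ij}$. We claim that, if $m$ is large in terms of $\mathcal N$ and $j$, then for every multilinear polynomial $g$ of degree less than $j$, with coefficients in $\mathcal N$ and $g(0)=0$, there is $\epsilon$ with
\begin{equation}\label{claim}
g(\epsilon)=0,\qquad P(\epsilon)\equiv1\pmod p.
\end{equation}

Write $\mathcal N=\bigoplus_i\Z/p^{a_i}$ and lift the components of $g$ to integral polynomials $g_i$. By Lucas' congruence, $g(\epsilon)=0$ if and only if $\prod_i\binom{g_i(\epsilon)-1}{p^{a_i}-1}$ is prime to $p$. On the cube this product is a multilinear polynomial with integer coefficients, whose degree has a bound $d$ independent of $m$. It is non-zero modulo $p$ at $0$. Take a monomial of maximal degree in its reduction; however the other variables are fixed, the reduction stays non-zero. So $g$ vanishes on a proportion at least $2^{-d}$ of the cube.

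Let $\omega$ be a non-trivial character of $\Z/p$, and $\lambda$ any character of $\mathcal N$. Every monomial of $g$ misses one of the $j$ columns of variables. Thus $\lambda\circ g$ is a product of $j$ functions of modulus one, the $t$-th being independent of the $t$-th column. Applying the Cauchy--Schwarz inequality once for each column, as in \cite{BNS}, we get
\begin{align*}
\bigl|\mathbf E_\epsilon\,\omega(P(\epsilon))\lambda(g(\epsilon))\bigr|^{2^j}
&\le\mathbf E_{\epsilon,\epsilon'}\,\omega\Bigl(\sum_i\prod_t(\epsilon_{it}-\epsilon'_{it})\Bigr)\\
&=\bigl(1-2^{-j}+2^{-j}\operatorname{Re}\omega(1)\bigr)^m,
\end{align*}
where $\mathbf E$ denotes the average. By orthogonality of characters, \eqref{claim} holds on a proportion at least $2^{-d}/p-o(1)$ as $m\to\infty$, uniformly in $g$. The claim follows.

Suppose $\pi^b\cM=0$. For $1\le j<b$ and $\mu\in\cM$, take an array $Y_{j,\mu}$ of size $m\times j$, large enough for the claim with $\mathcal N=\cM/\pi^{j+1}\cM$. Let $Y$ be the disjoint union of the arrays, and put
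\[
\Phi_0:=\sum_{j,\mu}\mu\otimes P\bigl((x_u)_{u\in Y_{j,\mu}}\bigr).
\]
Let $\Phi=\Phi_0+\pi\Phi_1$. Then $\Phi(\emptyset)\in\pi\cM$. Suppose inductively that $\Phi(U)=-\pi^j\mu$, where $j<b$ and $U$ meets only arrays with first index less than $j$. If $U'\subseteq Y_{j,\mu}$ has indicator function $\epsilon$, then
\[
\Phi(U\cup U')\equiv\pi^j\mu\,(P(\epsilon)-1)+g(\epsilon)\pmod{\pi^{j+1}\cM},
\]
where $g$ is the change in $\pi\Phi_1$. We have $g(0)=0$. Also $\deg g<j$, because a term of degree $i$ in $\epsilon$ carries a factor $\pi^{i+1}$. By the claim we can achieve $\Phi(U\cup U')\in\pi^{j+1}\cM$. This completes the induction.
\end{proof}

\begin{prop}\label{real}
Let $B$ be an $m\times m$ matrix over $R$. There are disjoint finite sets $U,\Sigma$ of primes outside $S_0$, all congruent to $1$ modulo $p^{n+1}$, such that $\chi:=\prod_{q\in U\cup\Sigma}\chi_q$ has the following properties.
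\begin{enumerate}
\item $\chi(G_v)=1$ for $v\in S_0$, and $\#\Sigma=2(\#S_1+m)$.
\item The primes of $U$ are inert for $\rho_0\chi$, and those of $\Sigma$ are transverse. All are completely decomposed in $N$. Those of $U$ remain prime in $C$, and those of $\Sigma$ are completely decomposed in $C$.
\item Writing $H^\chi$ for the groups formed with $\rho_0\chi$ and $H$ for those formed with $\rho_0$, we have, for all finite $R$-modules $M$,
\[
H^\chi_{S_0,\Sigma}(M)\simeq H_{S_0}(M)\oplus\ker(B\,|\,M^m).
\]
This isomorphism respects $\loc_{S_0}$, taken to be zero on the second summand.
\end{enumerate}
\end{prop}
\begin{proof}
Adjoin $m$ split primes to $S_1$ to get $S$. Lemma \ref{base} gives regular presentations $\phi_1$ of $H_{S_1}$ and $\phi_0$ of $H_S$. We have $Z_S(M)=Z_{S_1}(M)\oplus M^m\oplus M^m$, where the last two summands record the values on the $\tau$'s and the $\sigma$'s. Let $\cD$ represent $Z_S$ over $R$, and define a regular element $\phi_B\in\cD^s$ by
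\[
\phi_B(c,a,b):=(\phi_1(c),\,a-Bb).
\]
We shall find $\chi$, trivial on $G_v$ for all $v\in S$, such that $\phi_B$ presents $H^\chi_{S,\Sigma}$. Then (3) follows by passing to the classes unramified at $S\setminus S_0$.

Take $Y$ and $\Phi_0$ from Lemma \ref{cube} with $\cM=\cD^s$. Identify $Y$ with a set of primes outside $S$ whose Frobenius is $z$ in the field generated over $NC(\mu_{p^{n+1}})$ by the $p$-th roots of the primes in $S$. Then $\chi_u(G_v)=1$ for $u\in Y$ and $v\in S$. Since $(1+x_u)^p=1$ in $\cP_Y$, replacing $\zeta$ by $1+x_u$ in $\chi_u$ gives a character $\tilde\chi_u$. Put
\[
\Lambda:=R\otimes_{\cO_+}\cP_Y,\qquad\rho_1:=\rho_0\prod_{u\in Y}\tilde\chi_u.
\]
The primes of $Y$ are inert for $\rho_1$, and $\cD\otimes\cP_Y$ represents $Z_S$ over $\Lambda$. The $x_u$ generate a nilpotent ideal of $\Lambda$ with quotient $R$. So $\phi_B+\Phi_0$ is regular, and Lemma \ref{lift}, applied to $\phi_0$, gives a regular presentation of $H_S$ for $(\Lambda,\rho_1)$.

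The image of $\rho_1$ contains $\xi$, and the image of inertia at $u$ contains $1+x_u$. It follows that $\rho_1(G_\Q)$ spans $\Lambda/\pi$. By Lemma \ref{surg} there is $\Sigma$ such that $\phi_B+\Phi_0$ presents $H_{S,\Sigma}$ on $\Lambda/\pi$-modules.

Put $\rho_2:=\rho_1\prod_{l\in\Sigma}\chi_l$. It is congruent to $\rho_1$ modulo $\pi$ and equals $\rho_0$ on $G_v$ for $v\in S$. The primes of $Y$ are inert for $\rho_2$, and those of $\Sigma$ are transverse by the last assertion of Lemma \ref{surg}. By Lemma \ref{lift} with $J=\pi\Lambda$, there is $\Phi\equiv\Phi_0\pmod\pi$ such that $\phi_B+\Phi$ presents $H_{S,\Sigma}$ for $(\Lambda,\rho_2)$.

Choose $U$ with $\Phi(U)=0$. Evaluation at $U$ is a surjection $\Lambda\to R$ which takes $\rho_2$ to $\rho_0\chi$ and $\phi_B+\Phi$ to $\phi_B$. Restricting to $R$-modules finishes the proof.
\end{proof}

We now pass to class groups. For such a $\chi$, let $E$ be the cyclic field of degree $pr$ cut out by $\theta:=\psi\chi$, and $E'$ its subfield of degree $p$. Then $E\cap N=\Q$. For a subfield $k\subseteq N$ put $V_k:=\Z_p[G/\Gal(N/k)]$, and let $A'(kE)$ be the quotient of $A(kE)$ by the classes of the primes above $\Sigma$. A subscript $\theta$ or $\psi$ means the tensor product with $\cO$ over the $p$-adic group ring, through that character. Fix $\gamma\in G_N$ whose $p$-adic cyclotomic character is $1+p^e$ for some $e\ge1$.

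\begin{prop}\label{class}
Let $B$ be an $m\times m$ matrix over $\Z_p[G]$ which is invertible over $\Q_p[G]$. For large $n$ there is $\chi$, satisfying (1) and (2) of Proposition \ref{real}, such that for every $k\subseteq N$
\[
A'(kE)_\theta\simeq A(kC)_\psi\oplus\Bigl(\bigl(\coker(p^eB\,|\,V_k^m)\oplus V_k^m/p^e\bigr)\otimes\cO_+\Bigr)
\]
as $\Z_p[\zeta]$-modules.
\end{prop}
\begin{proof}
Take $n$ so that $p^{n-1}$ kills the right side for all $k$. It suffices to show that both sides have the same order modulo $\pi^j$ for all $j\le n(p-1)$. Let $\tilde B$ be a matrix over $R$ lifting $B$ modulo $p^n$, and apply Proposition \ref{real} to
\[
B':=(1+p^e-\gamma)\tilde B+(\gamma-1).
\]
Put $M_\pm:=V_k\otimes\cO_\pm/\pi^j$. Both $M_+$ and its Tate twist $M_+(1)$ are $R$-modules. The matrix $B'$ acts on $M_+^m$ as $p^eB$, and on $M_+(1)^m$ as $p^e$.

The module $(\cO/\pi^j)(\theta)$ has no cohomology over $\Gal(kE/k)$. By class field theory, $\#(A'(kE)_\theta/\pi^j)$ is therefore the number of classes in $H^1(k,(\cO/\pi^j)(\theta))$ which, over $kE$, become unramified at all places and trivial above $\Sigma$. By Shapiro's lemma these classes form a Selmer group $\mathcal S^\chi_+\oplus\mathcal S^\chi_-$ over $\Q$ for $(M_+\oplus M_-)(\theta)$. Its condition at $l\in\Sigma$ is $c(\sigma_l)=0$, and outside $S_0\cup\Sigma$ it is the unramified condition. As $\chi$ is locally trivial at $S_0$, the conditions there are the same as for the groups $\mathcal S^1_\pm$ defined with $\chi=1$ and $\Sigma=\emptyset$. For the latter we have $\#\mathcal S^1_+\cdot\#\mathcal S^1_-=\#(A(kC)_\psi/\pi^j)$.

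Proposition \ref{real}(3) gives
\[
\#\mathcal S^\chi_+=\#\mathcal S^1_+\cdot\#\ker(p^eB\,|\,M_+^m).
\]
Conjugation on $\cO$ and the self-duality of $V_k$ identify $M_-(\theta)^*$ with $M_+(1)(\theta)$. So the dual Selmer group of $\mathcal S^\chi_-$ is cut out in $H^\chi_{S_0,\Sigma}(M_+(1))$ by conditions at $S_0$ which do not depend on $\chi$. The product in the Greenberg--Wiles formula does not depend on $\chi$ either. Proposition \ref{real}(3) for $M_+(1)$ now gives
\[
\#\mathcal S^\chi_-=\#\mathcal S^1_-\cdot\#\ker(p^e\,|\,M_+^m).
\]
These two kernels have the same orders as the corresponding cokernels, and the assertion follows.
\end{proof}

In the estimates for these groups, ``bounded'' and $O(1)$ refer to bounds depending only on $p$, $N$ and $C$.

\begin{lem}\label{genus}
(1) We have $A(kE)\simeq A(kE')\oplus A^*$, where $A^*$ maps onto $A(kE)_\theta$ with kernel of bounded order.

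(2) The kernel of $A(kE)_\theta\to A'(kE)_\theta$ has order at most $p^{r[k:\Q]\#\Sigma}$, and is a subgroup of bounded index in $A(kE)_\theta[\pi]$.
\end{lem}
\begin{proof}
Let $A^*$ be the kernel of the norm to $kE'$. The decomposition holds because $r\ne p$. Let $g$ generate $\Gal(kE/kC)$. Then $A(kE)_\theta$ is the quotient of $A^*$ by $(1+g+\dots+g^{p-1})A^*$, which has order at most $h(kC)$. This proves (1).

There are $r[k:\Q]\#\Sigma$ primes of $kE$ above $\Sigma$, and $g$ fixes each. So their classes in $A(kE)_\theta$ are killed by $\pi$. By genus theory the ramified primes of $kE/kC$ generate a subgroup of $A(kE)^{\langle g\rangle}$ of index at most $h(kC)\cdot\#(\cO_{kC}^\times/\cO_{kC}^{\times p})$. The primes above $U$ are fixed by $\Gal(kE/kE')$, so they project trivially to $A^*$. Hence the primes above $\Sigma$ generate a subgroup of bounded index in $(A^*)^{\langle g\rangle}$. Finally,
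\[
\#A(kE)_\theta[\pi]=\#(A(kE)_\theta/\pi)\le\#(A^*/(g-1)A^*)=\#(A^*)^{\langle g\rangle}.
\]
Together with (1), this proves (2).
\end{proof}

For a subgroup $D\subseteq G$, let $e_D\in\Q_p[D]$ be the idempotent of the trivial character. Given $a\ge1$, apply Proposition \ref{class} with $m=1$ and $B=\#D\cdot(1-e_D+p^ae_D)$. Then $\ord_p\det(B\,|\,V_k)=a\,g_k(D)+O(1)$, and $\#\Sigma$ is bounded. Put $\delta:=(p-1)(r-1)/2$, the $\Z_p$-rank of $\cO_+$. By Lemma \ref{genus} we obtain a field $E$ such that, for all $k\subseteq N$,
\begin{equation}\label{main}
\ord_p\frac{h(kE)}{h(kE')}=\ord_p\#A(kE)_\theta+O(1)=\delta a\,g_k(D)+O(1).
\end{equation}

For the converse direction we use the standard action of correspondences. Let $E/\Q$ be any finite abelian extension. The class groups, unit groups and groups of divisors at infinity of the algebras $N^H\otimes E$, for $H\subseteq G$, are cohomological Mackey functors. By \cite{Y} they extend to additive functors on permutation $\Z[G]$-modules, and the $p$-class groups extend to permutation $\Z_p[G]$-modules. The induced maps are combinations of inclusions, conjugations and norms. They commute with the logarithm map, with $\Gal(E/\Q)$, and with norms in $E$.

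\begin{proof}[Proof of Theorem \ref{T1}]
Take $N\supseteq k_1k_2$ and put $H_i:=\Gal(N/k_i)$. Clearly (b) implies (c). If (c) holds, then letting $a\to\infty$ in \eqref{main} gives $g_{k_1}(D)=g_{k_2}(D)$ for all $D$. In particular every rational prime has equally many prime divisors in $k_1$ and $k_2$. By the theorem of Stuart and Perlis \cite{SP}, this implies (a).

Assume (a). Then $\Q[G/H_1]\simeq\Q[G/H_2]$ \cite{P1}. So there are $G$-maps in both directions between the $\Z[G/H_i]$ whose composites are multiplication by an integer $b\ge1$. The algebras $k_i\otimes E$ have isomorphic rational permutation representations. Hence $k_i\otimes E\simeq(k_iE)^d$ with the same $d$, and $\zeta_{k_1E}=\zeta_{k_2E}$. So the product of class number and regulator is the same for $k_1E$ and $k_2E$ \cite{P1}.

The $d$-th power of the regulator of $k_iE$ is, up to sign, the determinant of the logarithm map with respect to two lattices attached to $k_i\otimes E$. These are the units modulo torsion, and the divisors at infinity of degree zero on each factor. Our $G$-maps embed the lattices for $k_1$ in those for $k_2$, with indices dividing $b^{[k_1:\Q][E:\Q]}$. Therefore
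\begin{equation}\label{easy}
\bigl|\ord_p\bigl(h(k_1E)/h(k_2E)\bigr)\bigr|\le[k_1:\Q]\,[E:\Q]\,\ord_pb,
\end{equation}
which proves (b).
\end{proof}

If $p$ is allowed to vary, a single procyclic tower suffices, as it does for function fields.

\begin{cor}
There is a procyclic extension $\Omega/\Q$ with the following property. Two number fields $k_1,k_2$ have the same zeta function if and only if, for all but finitely many $p$, we have $\ord_ph(k_1E)=\ord_ph(k_2E)$ for every finite layer $E$ of $\Omega$.
\end{cor}
\begin{proof}
List the pairs of fields with different zeta functions so that each occurs infinitely often. Choose distinct primes $p_1,r_1,p_2,r_2,\dots$ with $r_j$ admissible for $p_j$. Theorem \ref{T1} gives a cyclic field of degree dividing $p_jr_j$ which separates the $j$-th pair at $p_j$. Let $\Omega$ be the composite of these fields; it is procyclic because their degrees are coprime. The remaining implication is \eqref{easy}, since $b$ does not depend on $p$.
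\end{proof}

\section{Proof of Theorem 2}
We recover $A(kE)_\theta$ from $X_{\tilde k}(p)$, using Ozaki's idea of detecting inertia as torsion in coinvariants \cite[Proposition 3]{O}. The following lemma is of a type due to Uchida \cite{U}; we include a proof.

\begin{lem}\label{div}
Let $l\ne p$ be a prime and $L:=k(\mu_m:l\nmid m)$. Then $\Hom(X_L(p),\Q_p/\Z_p)$ is divisible.
\end{lem}
\begin{proof}
Let $\epsilon:G_L\to\Q_p/\Z_p$ be an unramified character. Since $\mu_{p^\infty}\subset L$, Kummer theory gives $\epsilon'$ with $p\epsilon'=\epsilon$. Choose a number field $K\subset L$ containing $\mu_p$, over which $\epsilon'$ is defined and $p\epsilon'$ is unramified. Let $T$ consist of the primes of $K$ which divide $pl$ or at which $\epsilon'$ ramifies.

At $v\in T$, the character $\epsilon'$ is the sum of an unramified character and the Kummer character of a $p$-th root of some $a_v\in K_v^\times$. By Dirichlet's theorem for ray classes there is $a\in K^\times$, lying in $a_vK_v^{\times p}$ for all $v\in T$, whose divisor outside $T$ is a single prime $\mathfrak q$, unramified and of degree one over $\Q$. Subtracting the Kummer character of $\sqrt[p]{a}$ from $\epsilon'$ leaves ramification only at $\mathfrak q$, of index $p$. The prime $q$ below $\mathfrak q$ is congruent to $1$ modulo $p$ and differs from $l$. By Abhyankar's lemma the ramification disappears over $K(\mu_q)\subset L$.
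\end{proof}

\begin{prop}\label{recover}
In the situation of Proposition \ref{class}, suppose that $r\nmid[N:\Q]$, and that $p$ and the primes ramified in $N$ remain prime in $C$. Then, for all $k\subseteq N$,
\[
X_{\tilde k}(p)\langle\theta\rangle\simeq A^+(kE)_\theta,
\]
where $A^+$ denotes the narrow $p$-class group. In particular the left side maps onto $A(kE)_\theta$ with kernel of bounded order.
\end{prop}
\begin{proof}
Put $X:=X_{\tilde k}(p)$ and $W:=(\cO\otimes\Q_p/\Z_p)(\theta)$. Any closed subgroup of $\Gamma$ on which $\psi$ is non-trivial has no cohomology in $W$. So $\Hom_\Gamma(X,W)$ is the group of $c\in H^1(k,W)$ which become unramified over $\tilde k$. The dual of $A^+(kE)_\theta$ is the subgroup of those $c$ which become unramified over $kE$ at all finite primes. We examine this condition above each rational prime $l$.

If $l$ is not decomposed in $C$, then $\psi$ is non-trivial on the decomposition groups in $\Gamma$ above $l$. The class $c$ is locally trivial over $\tilde k$, whose residue fields are algebraically closed. Hence it is locally trivial over $k$. If $l\in\Sigma$, then $c(\tau_l^p)=(1+\zeta+\dots+\zeta^{p-1})c(\tau_l)=0$. In these two cases the condition is automatic.

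The remaining primes are those with $\theta(l)^p=1$. They differ from $p$ and are unramified in $kE$. So $I_l=\Z_l^\times$, and its fixed field is the field $L\supseteq kE$ of Lemma \ref{div}. The extension $\tilde k/L$ is totally ramified above $l$ and unramified elsewhere. The condition at $l$ thus says that $c|_L$ lies in $\mathcal X:=\Hom(X_L(p),W)$.

Let $\mathcal X'$ be the group of homomorphisms $G_L\to W$ which become unramified over $\tilde k$. The $p$-part of $I_l$ is cyclic of order dividing $l-1$. Hence $(l-1)\mathcal X'\subseteq\mathcal X$ and $H^2(I_l,W)=0$, and we have an exact sequence
\[
0\longrightarrow\Hom(I_l,W)\longrightarrow\mathcal X'\longrightarrow\Hom(X_{I_l},W)\longrightarrow0.
\]
By Lemma \ref{div} the image of $\mathcal X$ is $\bigcap_ip^i\Hom(X_{I_l},W)$, the annihilator of the torsion of $X_{I_l}$. So $c$ kills this torsion if and only if $c|_L\in\mathcal X\oplus\Hom(I_l,W)$. Both summands are $\Gamma$-stable, $c|_L$ is $\Gamma$-invariant, and $\Hom(I_l,W)^\Gamma=0$. Hence $c$ kills the torsion if and only if $c|_L\in\mathcal X$. The two groups in the statement therefore have the same dual.
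\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $N_1\subseteq N_2\subseteq\cdots$ be finite Galois extensions of $\Q$ with union $\Qb$. Choose an admissible prime $r_j\nmid[N_j:\Q]$. By Kummer theory and the \v Cebotarev theorem, there is a prime $q\equiv1\pmod{r_j}$ modulo which neither $p$ nor any prime ramified in $N_j$ is an $r_j$-th power. The field $C_j\subseteq\Q(\mu_q)$ of degree $r_j$ satisfies the assumptions of Proposition \ref{recover}.

Apply \eqref{main} to $N_j$, $C_j$ and the image of $D$. With Proposition \ref{recover}, this shows that $\ord_p\#X_{\tilde k}(p)\langle\theta\rangle$ and $\ord_p(h(kE)/h(kE'))$ differ from $\delta a\,g_k(D)$ by at most some $c_j$, for all $k\subseteq N_j$. The constant $c_j$ does not depend on $a$. Take $a\ge jc_j$, let $\theta_j$ be the resulting character, and put $a_j:=\delta a$. Every $k$ lies in $N_j$ for large $j$, and both quotients in the theorem are then within $1/j$ of $g_k(D)$.
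\end{proof}

In particular, \cite[Theorem 1]{O} holds without the assumption $N\cap\Q(\mu_p)=\Q$.

\section{Proof of Theorem 3}
Put $V_i:=\Z_p[G/H_i]$. It is clear that (b) implies (a).

Assume (d). The same Dirichlet characters occur in the two permutation representations, so $k_1\cap\tilde\Q=k_2\cap\tilde\Q=:F$. The action of correspondences gives $A(k_1E)^d\simeq A(k_2E)^d$ with $d=[F\cap E:\Q]$, and (b) follows.

Now let $F\subseteq E_1\subseteq E_2\subseteq\cdots$ be number fields with union $\tilde\Q$. As $\Gal(\tilde\Q/\Q)$ is abelian, fixed coset representatives for $\Gamma=\Gal(\tilde\Q/F)$ identify the factors of $k_i\otimes E_j$ with each other, compatibly with $\Gamma$ and with norms. So the inverse systems of $\Gamma$-modules $(A(k_iE_j))_j$, $i=1,2$, have isomorphic $[F:\Q]$-th powers. By the Krull--Schmidt theorem, their truncations at each finite level are isomorphic. There are only finitely many isomorphisms at each level, so we can choose them compatibly. Passing to the limit gives (c).

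It remains to deduce (d) from either (a) or (c). In case (a), choose any $C$ as in Section 2. In case (c), which does not involve $r$, choose $r$ and $C$ as in Proposition \ref{recover}. By Lemma \ref{genus}(1) in the first case and Proposition \ref{recover} in the second, every $\theta$ given by Proposition \ref{class} satisfies
\begin{equation}\label{comp}
\ord_p\#p^tA(k_1E)_\theta=\ord_p\#p^tA(k_2E)_\theta+O(1)\qquad(t\ge0).
\end{equation}

Let $B$ be as in Proposition \ref{class}, and let $n_i(b)$ be the number of cyclic factors of order $p^b$ in $\coker(B\,|\,V_i^m)$. Apply that proposition to the block sum of $\kappa$ copies of $B$. By Lemma \ref{genus}(2), $\pi A(k_iE)_\theta$ is isomorphic to a quotient of $A'(k_iE)_\theta$ by a submodule of bounded order. Hence, for $t\ge1$,
\[
\ord_p\#p^{e+t}A(k_iE)_\theta=\kappa\,\frac{r-1}2\sum_{b\ge t}n_i(b)\bigl((b-t)(p-1)+1\bigr)+O(1).
\]
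Let $\kappa\to\infty$. From \eqref{comp} and descending induction on $b$ we get $n_1(b)=n_2(b)$ for all $b\ge1$. In particular the kernels of $B$ on $(V_1/p)^m$ and $(V_2/p)^m$ have the same order.

Every square matrix over $\F_p[G]$ is the reduction of such a $B$: take any lift and add a suitable scalar in $p\Z$. The zero matrix shows that $V_1$ and $V_2$ have the same rank. Padding with zeros then extends the equality of orders to rectangular matrices. Applying it to presentation matrices, we find that
\[
\#\Hom_G(M,V_1/p)=\#\Hom_G(M,V_2/p)
\]
for all finite $\F_p[G]$-modules $M$. Following Lov\'asz \cite{L}, sort the homomorphisms by their kernels. Induction on $\#M$ shows that the numbers of injective homomorphisms also agree. Taking $M=V_1/p$ gives $V_1/p\simeq V_2/p$.

Over any coefficient ring, the homomorphisms between these permutation modules have a basis indexed by $H_1\backslash G/H_2$. So the isomorphism lifts to a map $V_1\to V_2$, which is an isomorphism by Nakayama's lemma. This proves (d). \hfill$\Box$

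\medskip

\noindent{\bf Example.} Let $k_1$ and $k_2$ be generated by roots of
\[
X^7-7X+3\quad\text{and}\quad X^7+14X^4-42X^2-21X+9
\]
(see \cite{P1,O}). They have the same zeta function, and $G=GL_3(\F_2)$ acts on $G/H_1$ and $G/H_2$ as on the points and lines of the Fano plane. Ozaki showed that $X_{\tilde k_1}(p)\simeq X_{\tilde k_2}(p)$ for $p\ne2,3,7$.

The $G$-maps $V_1\to V_2$ are spanned by the incidence matrix and its complement. Their determinants are $\pm24$ and $\pm32$, and their sum is singular. By Theorem \ref{T3}, the two modules are isomorphic exactly when $p\ne2$. For $p=2$ they are not isomorphic, although the class number conditions of Theorem \ref{T1} hold.

\begin{thebibliography}{99}
\bibitem{AK} N. Adachi and K. Komatsu, The maximal $p$-extensions and zeta-functions of algebraic number fields, Mem. School Sci. Engrg. Waseda Univ. 51 (1987), 25--31.
\bibitem{BNS} L. Babai, N. Nisan and M. Szegedy, Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs, J. Comput. System Sci. 45 (1992), 204--232.
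\bibitem{B} R. Brauer, Beziehungen zwischen Klassenzahlen von Teilk\"orpern eines galoisschen K\"orpers, Math. Nachr. 4 (1951), 158--174.
\bibitem{dSP} B. de Smit and R. Perlis, Zeta functions do not determine class numbers, Bull. Amer. Math. Soc. 31 (1994), 213--215.
\bibitem{Ke} K. Kedlaya, Quantum computation of zeta functions of curves, Comput. Complexity 15 (2006), 1--19.
\bibitem{KLR} C. Khare, M. Larsen and R. Ramakrishna, Constructing semisimple $p$-adic Galois representations with prescribed properties, Amer. J. Math. 127 (2005), 709--734.
\bibitem{Ko} K. Komatsu, On zeta-functions and cyclotomic $\Z_p$-extensions of algebraic number fields, T\^ohoku Math. J. 36 (1984), 555--562.
\bibitem{L} L. Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967), 321--328.
\bibitem{MR1} B. Mazur and K. Rubin, Kolyvagin systems, Mem. Amer. Math. Soc. 168 (2004), no. 799.
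\bibitem{MR2} B. Mazur and K. Rubin, Selmer companion curves, Trans. Amer. Math. Soc. 367 (2015), 401--421.
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.
\bibitem{Oh} J. Oh, On zeta functions and Iwasawa modules, Trans. Amer. Math. Soc. 350 (1998), 3639--3655.
\bibitem{O} M. Ozaki, A number field analogue of Weil's theorem on congruent zeta functions, arXiv preprint, June 2023.
\bibitem{P1} R. Perlis, On the equation $\zeta_K(s)=\zeta_{K'}(s)$, J. Number Theory 9 (1977), 342--360.
\bibitem{P2} R. Perlis, On the class numbers of arithmetically equivalent fields, J. Number Theory 10 (1978), 489--509.
\bibitem{Pr} D. Prasad, A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians, arXiv:1409.3173.
\bibitem{S} A. Smith, The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, arXiv:2207.05674.
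\bibitem{SP} D. Stuart and R. Perlis, A new characterization of arithmetic equivalence, J. Number Theory 53 (1995), 300--308.
\bibitem{U} K. Uchida, Galois groups of unramified solvable extensions, T\^ohoku Math. J. 34 (1982), 311--317.
\bibitem{Y} T. Yoshida, On $G$-functors II: Hecke operators and $G$-functors, J. Math. Soc. Japan 35 (1983), 179--190.
\end{thebibliography}
\end{document}
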